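\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\push}{\operatorname{push}}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\title[A quartic bound by three-colouring]{Dehn functions of subgroups of products of free groups:\\ a quartic bound by three-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn function, direct product of free groups, limit group, pushing fillings}
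\subjclass{20F65 (20F05, 20F67, 20F69)}

\begin{document}

\begin{abstract}
Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini showed that a finitely presented subgroup of type $\cF_{n-1}$ in a direct product of $n$ free groups has Dehn function at most $N^9$, and at most $N^5$ for $n=4$ and $N^4$ for $n\geq5$. We give a short proof, which uses no presentation of the subgroup and treats all $n$ at once. It yields the bound $N^4$ in every case, which is optimal for three factors. It also applies to subgroups of type $\cF_{\lceil 2n/3\rceil}$ in products of $n$ limit groups. The idea is to colour the vertices of a filling with three colours and to let each colour move in a factor of its own.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A direct product of finitely generated free groups has at most quadratic Dehn function, but loops in its finitely presented subgroups can be harder to fill. For three factors we determine the worst case.

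\begin{maintheorem}\label{main:three}
If $H$ is a finitely presented subgroup of a direct product of three free groups, then $\delta_H(N)\preccurlyeq N^4$.
\end{maintheorem}

With exponent $9$ in place of $4$, this is the main theorem of Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini in \cite{PartI}. An example in their second paper \cite{PartII} shows that the exponent $4$ cannot be lowered. Our aim is a short proof of their theorem and of its version for $n$ factors, and the better exponent comes out of the same argument.

\subsection{Finiteness properties in products of free groups}
A group is of \emph{type $\cF_k$} if it has a classifying space with finite $k$-skeleton, so $\cF_2$ means finitely presented. The shape of a subgroup of a product of $n$ free groups depends on which of these properties it has. Subgroups of type $\cF_n$ are virtually products of free groups \cite{BR84,BHMS09}, while the examples of Stallings \cite{Sta63} and Bieri \cite{Bie81} show that type $\cF_{n-1}$ allows more. By work of Bridson and Miller \cite{BM09} and of Kochloukova \cite{Koc10}, the study of finitely presented subgroups of type $\cF_{n-1}$ reduces to that of kernels of homomorphisms
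\begin{equation}\label{eq:kernel}
F_{m_1}\times\dots\times F_{m_n}\longrightarrow\ZZ^r
\end{equation}
that are onto on each factor.

\subsection{Earlier bounds on Dehn functions}
Bridson has conjectured that all finitely presented subgroups of products of free groups satisfy polynomial isoperimetric inequalities (see \cite{PartI}). Llosa Isenrich and Tessera \cite{LIT20} showed that no single degree works for all of them.

For the kernel of \eqref{eq:kernel} with $n\geq3$, Dison \cite{Dis08b} proved the bound $N^{2r+2}$. The Dehn function is quadratic for $r=1$ \cite{DERY09,CF17} and for $n\geq r+2\geq4$ \cite{PartII} (see also \cite{KLI}). It is quartic for $F_2\times F_2\times F_2\to\ZZ^2$ \cite{PartII}.

The first bounds valid for all $n\geq 3$ and independent of $r$ are those of \cite{PartI}, which is the work closest to ours. Its proof writes down explicit presentations of the kernels and estimates the areas of relators after doubling their letters and after raising them to powers. This takes separate commutator computations for $n=3$, $n=4$ and $n\geq5$.

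\subsection{A uniform quartic bound}
A \emph{limit group} is a finitely generated fully residually free group. Finitely generated free groups are examples. Theorem~\ref{main:three} is the case $n=3$ of the following.

\begin{maintheorem}\label{main:n}
Let $H$ be a finitely presented subgroup of a direct product of $n$ groups, each of which is free or a limit group. If $H$ is of type $\cF_{\lceil 2n/3\rceil}$, then $\delta_H(N)\preccurlyeq N^4$. In particular, this bound holds if $H$ is of type $\cF_{n-1}$.
\end{maintheorem}

The last sentence follows because $\lceil 2n/3\rceil\leq\max\{2,n-1\}$. Thus Theorem~\ref{main:n} contains all the bounds of \cite{PartI} for subgroups of type $\cF_{n-1}$; see Table~\ref{table}.

\begin{table}[ht]
\begin{tabular}{l|ccc}
 & $n=3$ & $n=4$ & $n\geq5$\\ \hline
\cite{PartI}, free factors & $N^9$ & $N^5$ & $N^4$\\
\cite{PartI}, limit group factors & $N^{18}$ & $N^{10}$ & $N^8$\\
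Theorem~\ref{main:n}, both cases & $N^4$ & $N^4$ & $N^4$
\end{tabular}
\medskip
\caption{Upper bounds for subgroups of type $\cF_{n-1}$.}\label{table}
\end{table}

We prove Theorem~\ref{main:n} by gathering the factors into three blocks. This reduces it to a statement in which freeness plays no role. A subgroup of $G_1\times G_2\times G_3$ \emph{virtually surjects to pairs} if its projection to $G_i\times G_j$ has finite index whenever $i\neq j$.

\begin{maintheorem}\label{main:cat}
Let $G_1,G_2,G_3$ be $\CAT$ groups, and let $H\leq G_1\times G_2\times G_3$ virtually surject to pairs. Then $H$ is finitely presented and $\delta_H(N)\preccurlyeq N^4$.
\end{maintheorem}

Up to finite index, such an $H$ is the kernel of a homomorphism $\psi$ to $\ZZ^r$ that is onto on each factor. We fill a loop of length $N$ in the ambient product with $O(N^2)$ triangles, each having one vertex of each of the colours $1,2,3$. The three vertices of a triangle have nearly the same height $q\in\ZZ^r$, and $|q|=O(N)$. To each vertex of colour $i$ we attach a path \emph{in the factor $G_i$} whose image under $\psi$ follows a straight segment in direction $-q$. We send the point with barycentric coordinates $(\tau_1,\tau_2,\tau_3)$ a fraction $\tau_i$ of the way along the $i$-th path, for the three values of $i$ at once. Up to bounded error, its height is now
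\[
q-\tau_1q-\tau_2q-\tau_3q=0.
\]
Each triangle is stretched by a factor $O(N)$, so the new filling has area $O(N^4)$.

\begin{remark}
Filling a loop in the ambient group and then pushing the filling into the kernel is a known strategy. It goes back to Gersten and Short \cite{GS02}, was developed in \cite{Dis08b,ABDDY13}, and is also the strategy of \cite{PartI}. The count ``$N^2$ cells, each replaced by $N^2$ cells'' is the one behind the quartic bound for Bestvina--Brady groups \cite{Dis08a,ABDDY13}. Our stretched triangles are modelled on the level sets of a real height function on a product of three trees, as studied by Carter and Forester \cite{CF17}. Assigning one factor to each colour is familiar from embeddings into products of trees \cite{BS05,LS05}. What is new here, to our knowledge, is the combination of the colouring with straight segments in $\ZZ^r$, which makes the value of $r$ irrelevant.
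\end{remark}

\subsection*{Structure}
\begin{itemize}
\item Section~\ref{sec:prelim} recalls how to bound Dehn functions using triangulated discs.
\item Section~\ref{sec:kernels} constructs the push-down and proves the quartic bound for kernels.
\item Section~\ref{sec:general} deduces Theorems~\ref{main:three}, \ref{main:n} and~\ref{main:cat}.
\end{itemize}

\subsection*{Guide for the reader}
The new argument is Section~\ref{sec:push}; the rest is standard. Apart from textbook facts, the proof for free factors quotes one result, Kochloukova's Theorem~\ref{thm:koch}. It makes no mention of Dehn functions, and it also underlies the reduction to kernels in \cite{PartI}. For limit groups we also quote \cite{AB06}. No upper bound here relies on \cite{PartI} or \cite{PartII}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dehn functions}
Let $K=\langle\cX\mid\mathcal R\rangle$ be a finite presentation. The area of a word $w$ that is trivial in $K$ is the least number of conjugates of elements of $\mathcal R^{\pm1}$ with product $w$ in the free group $F(\cX)$. The Dehn function $\delta_K(N)$ is the largest area of such a word of length at most $N$. We write $f\preccurlyeq g$ if $f(N)\leq Cg(CN+C)+CN+C$ for some $C$ and all $N$, and $f\asymp g$ if also $g\preccurlyeq f$. Up to $\asymp$, the Dehn function does not depend on the presentation.

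We use the following standard facts (see \cite{BH99,Geo08}). Type $\cF_k$ and the Dehn function are unchanged on passing to a subgroup or overgroup of finite index. Type $\cF_k$ and upper bounds on the Dehn function pass to retracts. Finally, $\delta_{A\times B}(N)\preccurlyeq\delta_A(N)+\delta_B(N)+N^2$.

\subsection{Coloured fillings}
Let $G$ be a finitely generated group with a word metric $d$, and let $K\leq G$ be a subgroup with a finite generating set $\cX$. A \emph{loop of length $N\geq 1$} is a word $w=x_1\cdots x_N$ with $x_j\in\cX^{\pm1}$ that is trivial in $K$. We put $k_j=x_1\cdots x_j\in K$, so $k_0=k_N=1$.

\begin{definition}
A \emph{$c$-filling} of $w$ is a simplicial complex $\Delta$ homeomorphic to a closed disc, together with a map $f$ from its vertices to $G$, such that
\begin{enumerate}
\item $d(f(u),f(v))\leq c$ whenever $u$ and $v$ are adjacent;
\item going once around $\partial\Delta$, the values of $f$ are $k_0,k_1,\dots,k_N$ in this order, where each term may be repeated several times in a row.
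\end{enumerate}
Its \emph{area} is the number of triangles. It \emph{lies in $K$} if all values of $f$ do. It is \emph{coloured} if its vertices carry colours $1,2,3$ such that every triangle has one vertex of each colour.
\end{definition}

\begin{lemma}\label{lem:vk}
Suppose there are constants $C,D$ such that every loop of length $N$ has a $C$-filling lying in $K$ of area at most $DN^4$. Then $K$ is finitely presented and $\delta_K(N)\preccurlyeq N^4$.
\end{lemma}

\begin{proof}
Balls in $G$ are finite. So there is $M\geq1$ such that every $k\in K$ with $d(1,k)\leq C$ is represented by a word of length at most $M$ in $\cX^{\pm1}$. Let $\mathcal R$ be the finite set of words of length at most $3M$ that are trivial in $K$.

Given a filling of $w$ as in the statement, orient each edge $uv$ and label it by a word of length at most $M$ representing $f(u)^{-1}f(v)$. On the boundary, use the letters of $w$ and empty words. The boundary of the disc then reads $w$, and the boundary of each triangle reads an element of $\mathcal R$. By van Kampen's lemma, $w$ is a product of at most $DN^4$ conjugates of elements of $\mathcal R^{\pm1}$.
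\end{proof}

\subsection{Fillings in the ambient group}
A \emph{$\CAT$ group} is a group acting properly and cocompactly by isometries on a $\CAT$ space. This class contains the finitely generated free groups, and it is closed under finite direct products and under taking subgroups of finite index.

\begin{lemma}\label{lem:grid}
If $G$ is a $\CAT$ group, there is an integer $c\geq1$ such that every loop of length $N$ has a coloured $c$-filling $(\Delta,f)$ of area $2N^2$ with $d(1,f(v))\leq cN$ for all vertices $v$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the square $[0,N]^2$ cut into unit squares, each divided by its diagonal of slope $1$. Colour the vertex $(j,s)$ by $j+s$ modulo $3$. Every triangle then has all three colours.

Let $G$ act on the $\CAT$ space $X$. Fix $o\in X$ and put $\lambda=\max_{x\in\cX}d_X(o,xo)$. Let $y(j,s)$ be the point a fraction $s/N$ of the way along the geodesic from $o$ to $k_jo$. This geodesic has length at most $\lambda N$, so $d_X(y(j,s),y(j,s+1))\leq\lambda$. By convexity of the metric \cite[II.2.2]{BH99}, also $d_X(y(j,s),y(j+1,s))\leq\lambda$.

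Put $f(j,N)=k_j$, and put $f=1$ on the other three sides of the square. Then $f(v)o=y(v)$ on the boundary. For an interior vertex $v$, use cocompactness to choose $f(v)$ with $f(v)o$ at uniformly bounded distance from $y(v)$. The orbit map is a quasi-isometry \cite[I.8.19]{BH99}, so $f$ is a $c$-filling for some $c$ independent of the loop. Every vertex is joined to $(0,0)$ by at most $N$ edges, which gives the last claim.
\end{proof}

\section{Kernels in products of three groups}\label{sec:kernels}

Throughout this section $G=G_1\times G_2\times G_3$ is a product of finitely generated groups, $\psi\colon G\to\ZZ^r$ is a homomorphism with $\psi(G_i)=\ZZ^r$ for each $i$, and $K=\ker\psi$. We show that $\delta_K(N)\preccurlyeq N^4$ if $G$ is a $\CAT$ group. There are three steps.
\begin{enumerate}
\item \textbf{Whiskers}: to each vertex of colour $i$ in a coloured filling we attach a path in $G_i$.
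\item \textbf{Push-down}: the product of the three whiskers of a triangle contains a large triangle that stays close to $K$, and these large triangles fit together.
\item \textbf{Conclusion}: we apply this to the fillings of Lemma~\ref{lem:grid}.
\end{enumerate}

\subsection{Generators and metrics}

\begin{lemma}\label{lem:fg}
The group $K$ is finitely generated.
\end{lemma}

\begin{proof}
The group $K$ projects onto $G_1\times G_2$ and onto $G_3$. Choose a finite set $Y\subset K$ whose projections generate both. Since $\ZZ^r$ is finitely presented, $K\cap G_3$ is the normal closure in $G_3$ of a finite set $Z$. Then $\langle Y\cup Z\rangle$ contains $K\cap G_3$ and maps onto $K/(K\cap G_3)\cong G_1\times G_2$, so it equals $K$.
\end{proof}

Fix a finite generating set $\cX$ of $K$. We write $|\cdot|$ for the supremum norm on $\RR^r$, and we apply $\lfloor\cdot\rfloor$ coordinatewise. For each $i$ and each $e\in\{-1,0,1\}^r$ choose $s_i(e)\in G_i$ with $\psi(s_i(e))=e$, taking $s_i(0)=1$. Let $d_i$ be the word metric on $G_i$ for a finite generating set containing all the $s_i(e)$. Give $G$ the metric $d=\max\{d_1,d_2,d_3\}$, which is again a word metric.

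Choose an integer $L\geq1$ with $|\psi(g)-\psi(h)|\leq L\,d_i(g,h)$ for all $i$ and all $g,h\in G_i$. Then, for $g,h\in G$,
\begin{equation}\label{eq:metric}
|\psi(g)-\psi(h)|\leq3L\,d(g,h)\qquad\text{and}\qquad d(g,K)\leq|\psi(g)|.
\end{equation}
The second inequality holds because $-\psi(g)$ is a sum of $|\psi(g)|$ vectors in $\{-1,0,1\}^r$.

\subsection{The push-down map}\label{sec:push}
Let $(\Delta,f)$ be a coloured $c$-filling of a loop $w$, and write $f=(f_1,f_2,f_3)$. The \emph{height} of a vertex $v$ is $q(v)=\psi(f(v))$. Boundary vertices have height $0$. Fix an integer $T\geq1$ with $|q(v)|\leq T$ for all $v$.

Let $v$ be a vertex of colour $i$. Its \emph{whisker} is the sequence $\gamma_v(0),\dots,\gamma_v(T)$ in $G_i$ given by
\[
\gamma_v(0)=f_i(v),\qquad
\gamma_v(t+1)=\gamma_v(t)\cdot s_i\Bigl(\bigl\lfloor\tfrac tT\,q(v)\bigr\rfloor-\bigl\lfloor\tfrac{t+1}T\,q(v)\bigr\rfloor\Bigr).
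\]
The argument of $s_i$ lies in $\{-1,0,1\}^r$ because $|q(v)|\leq T$. Consecutive terms are at distance at most $1$, the whisker of a boundary vertex is constant, and
\begin{equation}\label{eq:whisker}
\psi(\gamma_v(t))=\psi(f_i(v))-\bigl\lfloor\tfrac tT\,q(v)\bigr\rfloor.
\end{equation}

Let $\Delta_T$ be obtained from $\Delta$ by cutting every edge into $T$ equal parts and every triangle into $T^2$ triangles in the usual way. Let $\sigma$ be a triangle of $\Delta$ with vertices $v_1,v_2,v_3$, where $v_i$ has colour $i$. The vertices of $\Delta_T$ in $\sigma$ are the points
\[
p=\tfrac1T(t_1v_1+t_2v_2+t_3v_3),\qquad t_i\in\ZZ_{\geq0},\quad t_1+t_2+t_3=T.
\]
For such a point we define
\[
\push_\sigma(p)=\bigl(\gamma_{v_1}(t_1),\,\gamma_{v_2}(t_2),\,\gamma_{v_3}(t_3)\bigr)\in G_1\times G_2\times G_3.
\]

\begin{lemma}\label{lem:push}
Put $B=5Lc+3$, and let $p$ be a vertex of $\Delta_T$ in the triangle $\sigma$.
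\begin{enumerate}
\item\label{it:height} $d(\push_\sigma(p),K)\leq B$.
\item\label{it:step} If $p'\in\sigma$ is adjacent to $p$ in $\Delta_T$, then $d(\push_\sigma(p),\push_\sigma(p'))\leq1$.
\item\label{it:glue} If $p$ also lies in the triangle $\sigma'$ of $\Delta$, then $d(\push_\sigma(p),\push_{\sigma'}(p))\leq2c$.
\item\label{it:boundary} If $p$ lies on an edge $uu'$ of $\sigma$ contained in $\partial\Delta$, then $d(\push_\sigma(p),f(u))\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:height}) We have $q(v_1)=\sum_i\psi(f_i(v_1))$ and $\sum_it_i=T$. So \eqref{eq:whisker} gives
\begin{align*}
\psi(\push_\sigma(p))={}&\sum_{i=1}^3\bigl(\psi(f_i(v_i))-\psi(f_i(v_1))\bigr)
+\sum_{i=1}^3\tfrac{t_i}T\bigl(q(v_1)-q(v_i)\bigr)\\
&+\sum_{i=1}^3\Bigl(\tfrac{t_i}T\,q(v_i)-\bigl\lfloor\tfrac{t_i}T\,q(v_i)\bigr\rfloor\Bigr).
\end{align*}
Since $d(f(v_i),f(v_1))\leq c$, the three sums have norm at most $2Lc$, $3Lc$ and $3$, respectively. Now apply the second inequality in \eqref{eq:metric}.

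(\ref{it:step}) In passing from $p$ to $p'$, each $t_i$ changes by at most $1$.

(\ref{it:glue}) Let $v_i'$ be the vertex of $\sigma'$ of colour $i$, and let $t_i'$ be the corresponding coordinate of $p$. The smallest simplex of $\Delta$ containing $p$ is a face of both $\sigma$ and $\sigma'$. If it has a vertex of colour $i$, then $v_i=v_i'$ and $t_i=t_i'$, so the $i$-th components of $\push_\sigma(p)$ and $\push_{\sigma'}(p)$ agree. If not, then $t_i=t_i'=0$, and these components are $f_i(v_i)$ and $f_i(v_i')$. They are at distance at most $2c$, because $\sigma$ and $\sigma'$ share a vertex.

(\ref{it:boundary}) For each $i$, either $v_i\in\{u,u'\}$ and $\gamma_{v_i}$ is constant, or $t_i=0$. In both cases the $i$-th component of $\push_\sigma(p)$ is $f_i(v_i)$, which is within distance $c$ of $f_i(u)$.
\end{proof}

\begin{proposition}[Push-down]\label{prop:push}
The loop $w$ has a $C$-filling lying in $K$ whose area is $T^2$ times the area of $\Delta$, where $C=2B+4c+1$.
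\end{proposition}

\begin{proof}
We define a map $\phi$ from the vertices of $\Delta_T$ to $K$. Orient $\partial\Delta$. A boundary vertex $p$ of $\Delta_T$ lies on exactly one half-open boundary edge $[u,u')$ of $\Delta$, and we put $\phi(p)=f(u)$. The boundary values of $\phi$ are thus those of $f$, each repeated $T$ times. For an interior vertex $p$, choose a triangle $\sigma$ containing it. By Lemma~\ref{lem:push}(\ref{it:height}) we can choose $\phi(p)\in K$ within distance $B$ of $\push_\sigma(p)$.

By parts (\ref{it:glue}) and (\ref{it:boundary}) of the lemma, and since $c\leq B$, we have
\[
d(\phi(p),\push_\sigma(p))\leq B+2c
\]
for every vertex $p$ of $\Delta_T$ and \emph{every} triangle $\sigma$ of $\Delta$ containing $p$. Two adjacent vertices $p,p'$ of $\Delta_T$ lie in a common triangle of $\Delta$. So part (\ref{it:step}) gives $d(\phi(p),\phi(p'))\leq2(B+2c)+1=C$.
\end{proof}

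\subsection{Conclusion}

\begin{theorem}\label{thm:kernel}
If $G$ is a $\CAT$ group, then $K$ is finitely presented and $\delta_K(N)\preccurlyeq N^4$.
\end{theorem}

\begin{proof}
Given a loop of length $N$, take the coloured $c$-filling of Lemma~\ref{lem:grid}. By \eqref{eq:metric}, its heights have norm at most $T=3LcN$. Proposition~\ref{prop:push} gives a $C$-filling lying in $K$ of area $2N^2T^2=18L^2c^2N^4$. The constant $C$ depends only on $L$ and $c$, so Lemma~\ref{lem:vk} applies.
\end{proof}

\section{Generalisations to other subgroups and to limit groups}\label{sec:general}

We write $p_i$ for the projection of a direct product to its $i$-th factor.

\subsection{Proof of Theorem~\ref{main:cat}}
The next lemma is known, see \cite{BM09} and \cite[Section~3.1]{Kuc14}. We include the proof for completeness.

\begin{lemma}\label{lem:coabelian}
Let $G_1,G_2,G_3$ be finitely generated, and let $H\leq G_1\times G_2\times G_3$ virtually surject to pairs. Then there are finite index subgroups $G_i'\leq G_i$ and a homomorphism $\psi$ from $G'=G_1'\times G_2'\times G_3'$ to some $\ZZ^r$, with $r\geq0$, such that $\psi(G_i')=\ZZ^r$ for each $i$ and $\ker\psi=H\cap G'$.
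\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. The subgroups $p_i(H\cap\ker p_j)$ and $p_i(H\cap\ker p_k)$ have finite index in $G_i$, and hence so does their intersection $A_i$. Lift $a,a'\in A_i$ to $h\in H\cap\ker p_j$ and $h'\in H\cap\ker p_k$, respectively. Then $[h,h']$ has trivial $j$-th and $k$-th components, so $[a,a']=[h,h']\in H$.

It follows that $H_0=H\cap A$ contains the commutator subgroup of $A=A_1\times A_2\times A_3$. Let $\theta\colon A\to Q=A/H_0$ be the quotient map. The group $Q$ is finitely generated and abelian. As $H_0$ has finite index in $H$, its projection to $A_j\times A_k$ has finite index. Hence $A_iH_0$ has finite index in $A$, that is, $\theta(A_i)$ has finite index in $Q$.

Choose a finite index subgroup $Q_0\cong\ZZ^r$ of $\theta(A_1)\cap\theta(A_2)\cap\theta(A_3)$. Put $G_i'=A_i\cap\theta^{-1}(Q_0)$, and let $\psi\colon G'\to Q_0$ be the restriction of $\theta$.
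\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cat}]
The group $G'$ of Lemma~\ref{lem:coabelian} is a $\CAT$ group. So Theorem~\ref{thm:kernel} applies to $H\cap G'$, which has finite index in $H$.
\end{proof}

\subsection{Proof of Theorems~\ref{main:three} and~\ref{main:n}}
Finitely generated subgroups of free groups and of limit groups are limit groups. Limit groups are $\CAT$ groups by Alibegovi\'c and Bestvina \cite{AB06}; for free groups this is just the action on a tree. We also need the following result.

\begin{theorem}[Kochloukova {\cite[Theorem~11]{Koc10}}; see also {\cite[Section~3.1]{Kuc14}}]\label{thm:koch}
Let $\Lambda_1,\dots,\Lambda_n$ be non-abelian limit groups. Let $H\leq\Lambda_1\times\dots\times\Lambda_n$ satisfy $p_i(H)=\Lambda_i$ and $H\cap\Lambda_i\neq1$ for all $i$. If $H$ is of type $\cF_k$, where $2\leq k\leq n$, then the projection of $H$ to the product of any $k$ factors has finite index.
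\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main:n}]
Let $H\leq\Lambda_1\times\dots\times\Lambda_n$ and put $k=\lceil2n/3\rceil$. Replacing $\Lambda_i$ by $p_i(H)$, we may assume that each $\Lambda_i$ is a limit group and that $p_i(H)=\Lambda_i$. We argue by induction on $n$. If $n=1$, then $H$ is a $\CAT$ group, and its Dehn function is at most quadratic. So let $n\geq2$, which gives $2\leq k\leq n$.

If $H\cap\Lambda_i=1$ for some $i$, then $H$ embeds in the product of the other factors. The induction hypothesis applies, since $\lceil2(n-1)/3\rceil\leq k$.

Suppose next that some $\Lambda_i$ is abelian. Put $Z=H\cap\Lambda_i$, and choose $Z'\leq\Lambda_i$ such that $Z\cap Z'=1$ and $ZZ'$ has finite index in $\Lambda_i$. The finite index subgroup $H\cap p_i^{-1}(ZZ')$ of $H$ equals $Z\times H'$, where $H'=H\cap p_i^{-1}(Z')$. Being a retract of this subgroup, $H'$ is of type $\cF_k$. Moreover $H'\cap\Lambda_i=1$, so $\delta_{H'}(N)\preccurlyeq N^4$ by induction. As $Z$ is finitely generated and abelian, the same bound holds for $Z\times H'$, and therefore for $H$.

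In the remaining case Theorem~\ref{thm:koch} applies. Divide the $n$ factors into three blocks, each containing at least $\lfloor n/3\rfloor$ of them. Let $G_1,G_2,G_3$ be the products over the blocks, an empty product being trivial. These are $\CAT$ groups. Any two blocks together contain at most $n-\lfloor n/3\rfloor=k$ factors, so $H\leq G_1\times G_2\times G_3$ virtually surjects to pairs. Theorem~\ref{main:cat} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:three}]
Take $n=3$ in Theorem~\ref{main:n}. Then $\lceil2n/3\rceil=2$, and type $\cF_2$ is finite presentability.
\end{proof}

\subsection{Optimality for three factors}
Let $K_r$ be the kernel of the homomorphism $F_r\times F_r\times F_r\to\ZZ^r$ that is the abelianisation map on each factor. The first main theorem of \cite{PartII} states that $\delta_{K_2}(N)\asymp N^4$. Together with our upper bound, it determines the Dehn function of $K_r$ for all $r\geq 2$.

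\begin{corollary}
For every $r\geq2$ we have $\delta_{K_r}(N)\asymp N^4$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:kernel}. As observed in \cite{PartI}, killing all but the first two basis elements in each factor retracts $K_r$ onto $K_2$. Hence $\delta_{K_r}(N)\succcurlyeq\delta_{K_2}(N)\asymp N^4$.
\end{proof}

\begin{remark}
For $n\geq4$ factors we do not claim that the exponent $4$ is optimal. It is asked in \cite{PartII} whether the Dehn function of the kernel of \eqref{eq:kernel} must be more than quadratic when $n\leq r+1$, and our argument does not decide this.
\end{remark}

\end{document}
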